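\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{tw}{Theorem}[section]
\newtheorem{lem}[tw]{Lemma}
\newtheorem{cor}[tw]{Corollary}
\theoremstyle{definition}
\newtheorem{deft}[tw]{Definition}
\newtheorem{exa}[tw]{Example}
\numberwithin{equation}{section}

\newcommand{\be}{\mathbb{E}}
\newcommand{\Nr}{\mathbb{N}_0^r}
\newcommand{\alg}{\mathsf{A}}
\newcommand{\Hil}{\mathsf{H}}
\newcommand{\Kil}{\mathsf{K}}
\newcommand{\Dom}{\mathsf{D}}
\newcommand{\wT}{\widetilde{T}}
\newcommand{\wV}{\widetilde{V}}
\newcommand{\ot}{\otimes}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}

\begin{document}

\title{\bf On a direct construction of isometric dilations for product systems of $C^*$-correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent A.\,Skalski proved that a completely contractive representation of a product system over $\Nr$ has an isometric dilation if it satisfies the Popescu condition and the system has the normal ordering property. We give a short proof which writes down the scalar product of the dilation space and checks its positivity with a geometric series. Normal ordering turns out to be unnecessary. The same formula shows in a few lines that a minimal $^*$-regular dilation is doubly commuting, and so the Popescu condition characterises the representations with a doubly commuting isometric dilation. An application to arbitrary higher-rank graphs is included.
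\end{abstract}

\maketitle

Three commuting contractions on a Hilbert space may fail to have a commuting isometric dilation, so dilation theorems in several variables need an extra hypothesis. The classical one is the positivity condition of S.\,Brehmer (\cite{Bre}, \cite{SzF}). For representations of product systems of $C^*$-correspondences over $\Nr$ (\cite{Fow}) it has two different counterparts. One was shown by B.\,Solel to characterise the existence of regular dilations (\cite{Sol}). The other, in which the adjoints stand on the right, goes back to G.\,Popescu (\cite{Pop}) and is the subject of this paper.

The main theorem of A.\,Skalski's paper \cite{Ska} (Theorem 3.3 there) states that a representation satisfying the Popescu condition has an isometric dilation, provided that the product system has the \emph{normal ordering property}. This property asks that the Toeplitz algebra, generated by the creation operators $L_\xi$ on the Fock module, be the closed linear span of the products $L_\xi L_\eta^*$. The proof follows \cite{Pop} and \cite{SkZ}. Poisson kernels with values in the Fock space give completely positive maps on the Toeplitz algebra, and normal ordering makes these maps converge. Stinespring's theorem is applied to the limit, and a further argument shows that the original space is coinvariant. A separate, longer computation (\cite{Ska}, Theorem 2.7) shows that a minimal dilation is $^*$-regular if and only if it is doubly commuting.

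We obtain both theorems from a single formula, \eqref{form} below, for the scalar product of the dilation space. A geometric series shows that it is positive, and the remaining properties of the dilation are read off from it. The Fock module, the Toeplitz algebra, complete positivity and Stinespring's theorem do not appear in the proof. Normal ordering was only needed to define a map on the whole Toeplitz algebra, so it disappears from the statement. The dilation is explicit, and it is always minimal and doubly commuting.

Several of the ideas involved are old. Building a dilation from a positive definite kernel is the method of M.\,Naimark and B.\,Sz.-Nagy (\cite{SzF}). It was used for product systems in \cite{Sol}, with the different kernel that belongs to regular dilations. When all the correspondences equal $\mathbb{C}$, our form is the classical $^*$-regular kernel. In that case the link with double commutativity is due to D.\,Ga\c{s}par and N.\,Suciu (\cite{GaS}) and D.\,Timotin (\cite{Tim}); see \cite{DaR} for infinitely many contractions. The closest model for our approach is the work of B.\,Li (\cite{Li}, Theorems 3.8 and 3.9), who defines the kernel through least common multiples for representations of right LCM semigroups. The series \eqref{series} is the identity which makes the Poisson kernel isometric in \cite{Pop}, \cite{SkZ} and \cite{Ska}. Our contribution is to set up the $^*$-regular kernel for an arbitrary product system, to derive its positivity directly from that series, and to obtain double commutativity from the projection formula \eqref{proj}.

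The paper is arranged as follows. Section 1 fixes the terminology. Section 2 treats $^*$-regular and doubly commuting dilations. Section 3 contains the proof of the main theorem, which uses only the definitions and the identities \eqref{mult}--\eqref{left}. Section 4 deals with higher-rank graphs and gives a product system without normal ordering.

Throughout, $r\in\mathbb{N}$ is fixed, $e_1,\ldots,e_r$ are the generators of $\Nr$ and $e=e_1+\cdots+e_r$. The order and the operations $\vee$, $\wedge$ on $\Nr$ are coordinatewise, and $|n|=n_1+\cdots+n_r$. Scalar products are linear in the second variable.

\section{Product systems and their representations}

Let $\alg$ be a $C^*$-algebra. A $C^*$-correspondence over $\alg$ is a Hilbert $\alg$-module on which $\alg$ acts from the left by adjointable operators (\cite{Lan}). A \emph{product system} $\be$ over $\Nr$ consists of $C^*$-correspondences $\be(n)$, $n\in\Nr\setminus\{0\}$, and an associative family of isomorphisms $\be(m)\ot\be(n)\to\be(m+n)$. We treat these isomorphisms as identities, so the flip maps $t_{m,n}$ of \cite{Ska} are not displayed. Left actions and representations of $\alg$ are allowed to be degenerate.

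If $\alg$ is represented on a Hilbert space $X$, then it is also represented on the Hilbert space $\be(m)\ot X$. All such actions are written $x\mapsto ax$. A bounded operator $S:X\to Y$ intertwining two actions of $\alg$ induces an intertwiner $I_m\ot S:\be(m)\ot X\to\be(m)\ot Y$. For $m=0$ we agree that these spaces are $X$, $Y$ and that $I_0\ot S=S$. The map $S\mapsto I_m\ot S$ is linear and contractive, it preserves products, adjoints and positivity, and $I_m\ot(I_n\ot S)=I_{m+n}\ot S$.

\subsection*{Representations}

\begin{deft}
A (completely contractive covariant) \emph{representation} $(\sigma,T)$ of $\be$ on a Hilbert space $\Hil$ consists of a representation $\sigma$ of $\alg$ on $\Hil$ and completely contractive linear maps $T:\be(n)\to B(\Hil)$, $n\neq0$, such that
\[ T(a\xi)=\sigma(a)T(\xi),\qquad T(\xi a)=T(\xi)\sigma(a),\qquad T(\xi\ot\eta)=T(\xi)T(\eta).\]
It is \emph{isometric} if $T(\xi)^*T(\eta)=\sigma(\langle\xi,\eta\rangle)$ whenever $\xi,\eta$ lie in the same $\be(n)$.
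\end{deft}

Restricting $T$ to $\be(e_1),\ldots,\be(e_r)$ gives the equivalent description by tuples used in \cite{Sol} and \cite{Ska}. Put $\Hil_0=\Hil$ and $\Hil_n=\be(n)\ot_\sigma\Hil$. A bimodule map $T:\be(n)\to B(\Hil)$ is completely contractive if and only if $\xi\ot h\mapsto T(\xi)h$ extends to a contraction $\wT(n):\Hil_n\to\Hil$ (\cite{MuS}, Lemmas 3.4--3.6). The isometric relation says that $\wT(n)$ is an isometry, so it implies complete contractivity. Set $\wT(0)=I_\Hil$. The operators $\wT(n)$ intertwine the actions of $\alg$, and
\begin{equation}\label{mult}
\wT(m+n)=\wT(m)\,(I_m\ot\wT(n)),\qquad m,n\in\Nr.
\end{equation}

The following notation is used in all the proofs. For $x\in\Hil_m$ and $k\in\Nr$ define $x(k)\in\Hil_k$ by
\[ x(k)=\begin{cases}(I_m\ot\wT(k-m)^*)\,x&\text{if }k\geq m,\\ 0&\text{otherwise.}\end{cases}\]
Taking adjoints in \eqref{mult} we get
\begin{equation}\label{trans}
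x(l+p)=(I_l\ot\wT(p)^*)\,x(l),\qquad l\geq m,\ p\in\Nr.
\end{equation}
Straight from the definition, for $a\in\alg$ and $\xi\in\be(q)$,
\begin{equation}\label{left}
(ax)(k)=a\,x(k),\qquad(\xi\ot x)(q+k)=\xi\ot x(k).
\end{equation}

\begin{deft}
An isometric representation $(\pi,V)$ is \emph{doubly commuting} if the relation
\begin{equation}\label{dc}
\wV(p)^*\wV(q)=(I_p\ot\wV(q))(I_q\ot\wV(p)^*)
\end{equation}
holds for $p=e_i$, $q=e_j$, whenever $i\neq j$.
\end{deft}

For an isometric representation let $Q_n=\wV(n)\wV(n)^*$ be the projection onto the range of $\wV(n)$. The next lemma is known (\cite{Sol}, Section 3) and is not needed for the existence of the dilation.

\begin{lem}\label{dclem}
Let $(\pi,V)$ be an isometric representation and let $p\wedge q=0$. Then \eqref{dc} is equivalent to $Q_pQ_q=Q_{p+q}$, and it holds if $(\pi,V)$ is doubly commuting.
\end{lem}

\begin{proof}
Multiplying \eqref{dc} by $\wV(p)$ on the left and by $\wV(q)^*$ on the right gives $Q_pQ_q=Q_{p+q}$, by \eqref{mult}. This step is reversible, as $\wV(p)$ and $\wV(q)$ are isometries.

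If \eqref{dc} holds for $(p,q)$ and $(p,q')$, then it holds for $(p,q+q')$, because
\begin{align*}
\wV(p)^*\wV(q+q')&=(I_p\ot\wV(q))\bigl(I_q\ot\wV(p)^*\wV(q')\bigr)\\
&=(I_p\ot\wV(q+q'))(I_{q+q'}\ot\wV(p)^*).
\end{align*}
The relation is trivial for $q=0$, and taking adjoints exchanges $p$ and $q$. Induction on $q$ and then on $p$ completes the proof.
\end{proof}

\section{$^*$-regular and doubly commuting dilations}

Fix a representation $(\sigma,T)$ of $\be$ on $\Hil$.

\begin{deft}
An isometric representation $(\pi,V)$ of $\be$ on $\Kil\supset\Hil$ is an \emph{isometric dilation} of $(\sigma,T)$ if for all $a\in\alg$, $n\neq0$ and $\xi\in\be(n)$
\[ \pi(a)|_\Hil=\sigma(a),\qquad P_\Hil V(\xi)=T(\xi)P_\Hil.\]
\end{deft}

The first condition makes $\Hil_n$ a subspace of $\be(n)\ot_\pi\Kil$. The second is then equivalent to $\wV(n)^*|_\Hil=\wT(n)^*$, which is the form used in \cite{Ska}. Write $J_n=\wV(n)|_{\Hil_n}:\Hil_n\to\Kil$.

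\begin{deft}
The dilation is \emph{minimal} if the subspaces $J_n\Hil_n$, $n\in\Nr$, span a dense subspace of $\Kil$. It is \emph{$^*$-regular} if
\begin{equation}\label{streg}
J_p^*J_q=(I_p\ot\wT(q))(I_q\ot\wT(p)^*)\qquad\text{whenever }p\wedge q=0.
\end{equation}
\end{deft}

\begin{lem}\label{gram}
If the dilation is $^*$-regular, then for all $m,n\in\Nr$, $x\in\Hil_m$ and $y\in\Hil_n$
\[ \langle J_mx,J_ny\rangle=\langle x(m\vee n),y(m\vee n)\rangle.\]
\end{lem}

\begin{proof}
Write $m=l+p$ and $n=l+q$ with $l=m\wedge n$. Then $p\wedge q=0$ and $m+q=n+p=m\vee n$. As $J_m=\wV(l)(I_l\ot J_p)$, $J_n=\wV(l)(I_l\ot J_q)$ and $\wV(l)$ is an isometry,
\[ J_m^*J_n=I_l\ot J_p^*J_q=(I_m\ot\wT(q))(I_n\ot\wT(p)^*).\qedhere\]
\end{proof}

In particular any two minimal $^*$-regular dilations are unitarily equivalent, via $J_nx\mapsto J_n'x$. The next result contains Theorem 2.7 of \cite{Ska}.

\begin{tw}\label{equiv}
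A doubly commuting isometric dilation is $^*$-regular. Conversely, a minimal $^*$-regular dilation satisfies $Q_pQ_q=Q_{p\vee q}$ for all $p,q\in\Nr$, and hence is doubly commuting.
\end{tw}

\begin{proof}
Suppose that the dilation is doubly commuting. For $p\wedge q=0$, $x\in\Hil_p$ and $y\in\Hil_q$, Lemma \ref{dclem} gives
\[ \langle J_px,J_qy\rangle=\langle(I_p\ot\wV(q)^*)x,(I_q\ot\wV(p)^*)y\rangle.\]
Since $\wV(n)^*|_\Hil=\wT(n)^*$, this is \eqref{streg}.

Suppose now that it is minimal and $^*$-regular. We claim that
\begin{equation}\label{proj}
Q_qJ_mx=J_{m\vee q}\,x(m\vee q),\qquad x\in\Hil_m.
\end{equation}
By minimality the range of $Q_q$ is the closed span of the vectors $J_ny$ with $n\geq q$ and $y\in\Hil_n$. It contains the right side of \eqref{proj}. For $n\geq q$ we have $(m\vee q)\vee n=m\vee n$. So, by Lemma \ref{gram} and \eqref{trans}, the vectors $J_mx$ and $J_{m\vee q}\,x(m\vee q)$ have the same scalar product with $J_ny$, namely $\langle x(m\vee n),y(m\vee n)\rangle$. This proves \eqref{proj}. Applying it twice and using \eqref{trans} we get $Q_pQ_q=Q_{p\vee q}$, and Lemma \ref{dclem} yields double commutativity.
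\end{proof}

\section{The Popescu condition and the construction of the dilation}

\begin{deft}
A representation $(\sigma,T)$ satisfies the \emph{Popescu condition} if the operator
\[ \Delta_s=\sum_{n\leq e}(-s^2)^{|n|}\,\wT(n)\wT(n)^*\in\sigma(\alg)'\]
is positive for all $s\in(0,1)$ sufficiently close to $1$.
\end{deft}

The term with $n=0$ is $I_\Hil$. For degenerate $\sigma$ one could read it instead as the projection onto the closure of $\sigma(\alg)\Hil$. That only strengthens the condition, so the theorem below covers both readings.

\begin{tw}\label{main}
Let $\be$ be any product system of $C^*$-correspondences over $\Nr$. Every representation $(\sigma,T)$ of $\be$ satisfying the Popescu condition has an isometric dilation, which can be chosen minimal and $^*$-regular.
\end{tw}

\begin{proof}
On the algebraic direct sum $\Dom=\bigoplus_{n\in\Nr}\Hil_n$ define a Hermitian sesquilinear form by
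\begin{equation}\label{form}
[x,y]=\langle x(m\vee n),y(m\vee n)\rangle,\qquad x\in\Hil_m,\ y\in\Hil_n.
\end{equation}
Extend each of the maps $x\mapsto x(k)$ linearly to $\Dom$.

\smallskip\noindent\emph{Positivity.} The maps $\Phi_n(X)=\wT(n)(I_n\ot X)\wT(n)^*$ are linear contractions of $\sigma(\alg)'$ into itself, and $\Phi_m\Phi_n=\Phi_{m+n}$ by \eqref{mult}. Hence $\Delta_s$ is the image of $I_\Hil$ under $\prod_{i=1}^r(\mathrm{id}-s^2\Phi_{e_i})$. Inverting each factor by a geometric series we obtain the norm convergent expansion
\begin{equation}\label{series}
I_\Hil=\sum_{p\in\Nr}s^{2|p|}\,\wT(p)(I_p\ot\Delta_s)\wT(p)^*,\qquad 0<s<1.
\end{equation}
Let $x\in\Hil_m$, $y\in\Hil_n$ and $l=m\vee n$. Tensor \eqref{series} with $I_l$, evaluate it between $x(l)$ and $y(l)$, and use \eqref{trans}. With $k=l+p$ this gives
\[ s^{2|l|}\,[x,y]=\sum_{k\geq l}s^{2|k|}\,\langle x(k),(I_k\ot\Delta_s)\,y(k)\rangle.\]
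If $k\not\geq l$ then $x(k)=0$ or $y(k)=0$, so we may sum over all $k\in\Nr$. The right side then no longer involves $l$, and the left side tends to $[x,y]$ as $s\to1$. By sesquilinearity and the Popescu condition, every $z\in\Dom$ satisfies
\begin{equation}\label{pos}
[z,z]=\lim_{s\to1^-}\sum_{k\in\Nr}s^{2|k|}\,\langle z(k),(I_k\ot\Delta_s)\,z(k)\rangle\geq0.
\end{equation}
Let $\Kil$ be the Hilbert space obtained from $\Dom$ by dividing out the null vectors and completing.

\smallskip\noindent\emph{The representation.} Let $a\in\alg$, $\xi,\eta\in\be(q)$ and $z,w\in\Dom$. From \eqref{left} and $(q+m)\vee(q+n)=q+(m\vee n)$ we get
\begin{equation}\label{isom}
[az,w]=[z,a^*w],\qquad[\xi\ot z,\eta\ot w]=[z,\langle\xi,\eta\rangle w].
\end{equation}
The action of $\alg$ on $\Hil_k$ commutes with the positive operator $I_k\ot\Delta_s$, so \eqref{pos} shows that $[az,az]\leq\|a\|^2[z,z]$. By \eqref{isom} and the Cauchy--Schwarz inequality, also $[\xi\ot z,\xi\ot z]\leq\|\xi\|^2[z,z]$. Therefore
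\[ \pi(a)z=az,\qquad V(\xi)z=\xi\ot z\]
define bounded operators on $\Kil$. The bimodule and product rules hold already on $\Dom$, and \eqref{isom} says that $\pi(a)^*=\pi(a^*)$ and $V(\xi)^*V(\eta)=\pi(\langle\xi,\eta\rangle)$. Thus $(\pi,V)$ is an isometric representation of $\be$.

\smallskip\noindent\emph{The dilation property.} For $h\in\Hil_0=\Hil$ and $x\in\Hil_n$, formula \eqref{form} reads $[h,x]=\langle h,\wT(n)x\rangle$. So $\Hil$ embeds isometrically in $\Kil$ and $P_\Hil x=\wT(n)x$. Clearly $\pi(a)|_\Hil=\sigma(a)$, and for $\xi\in\be(q)$
\[ P_\Hil V(\xi)x=\wT(q+n)(\xi\ot x)=T(\xi)\wT(n)x=T(\xi)P_\Hil x.\]
Hence $(\pi,V)$ dilates $(\sigma,T)$. Finally, $J_n$ is the canonical map $\Hil_n\to\Kil$. So the dilation is minimal, and \eqref{form} for $m\wedge n=0$ is exactly \eqref{streg}.
\end{proof}

Combining the two theorems identifies the precise meaning of the hypothesis.

\begin{cor}\label{char}
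For a representation of a product system over $\Nr$ the following are equivalent:
\begin{enumerate}
\item[(i)] it satisfies the Popescu condition;
\item[(ii)] it has a minimal $^*$-regular isometric dilation;
\item[(iii)] it has a doubly commuting isometric dilation.
\end{enumerate}
\end{cor}

\begin{proof}
Theorems \ref{main} and \ref{equiv} give (i)$\Rightarrow$(ii)$\Rightarrow$(iii). Assume (iii). By Lemma \ref{dclem} the projections $Q_{e_i}$ commute, and $Q_n=\prod_{i:\,n_i=1}Q_{e_i}$ for $n\leq e$. As $\wT(n)\wT(n)^*=P_\Hil Q_n|_\Hil$, for every $s\in(0,1)$
\[ \Delta_s=P_\Hil\prod_{i=1}^r(I_\Kil-s^2Q_{e_i})\Big|_\Hil\geq0.\qedhere\]
\end{proof}

\section{Families of contractions associated to higher-rank graphs}

Let $\La$ be a rank-$r$ graph (\cite{KuP}) with degree map $d$, range and source maps $\mathbf{r}$, $\mathbf{s}$, and $\La^n=d^{-1}(n)$. Its product system $\be(\La)$ (\cite{RaS}) has $\alg=C_0(\La^0)$. The correspondence $\be(n)$ is the closed span of the point masses $1_\la$, $\la\in\La^n$. These are mutually orthogonal, $\langle1_\la,1_\la\rangle=1_{\mathbf{s}(\la)}$, and the module actions and tensor products are given by composition of paths.

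A \emph{$\La$-contraction} (\cite{SkZ}) is a family $(T_\la)_{\la\in\La}$ in $B(\Hil)$ with the following properties: the $T_v$, $v\in\La^0$, are mutually orthogonal projections with sum $I$; $T_\la T_\mu=T_{\la\mu}$ if $\mathbf{s}(\la)=\mathbf{r}(\mu)$; and $\sum_{\la\in\La^n}T_\la T_\la^*\leq I$ for each $n$. Sums are taken in the strong operator topology. The next result was proved for finitely aligned graphs in \cite{SkZ}, Theorem 3.1 (see also \cite{Ska}, Theorem 5.6).

\begin{cor}
Let $\La$ be any rank-$r$ graph and let $(T_\la)$ be a $\La$-contraction on $\Hil$ such that $\sum_{d(\la)\leq e}(-s^2)^{|d(\la)|}T_\la T_\la^*\geq0$ for all $s<1$ close to $1$. Then there is a $\La$-contraction $(V_\la)$ on some $\Kil\supset\Hil$, consisting of partial isometries, such that $V_\la^*|_\Hil=T_\la^*$ and
\[ V_\mu^*V_\nu=\sum_{\mu\alpha=\nu\beta\in\La^{d(\mu)\vee d(\nu)}}V_\alpha V_\beta^*,\qquad\mu,\nu\in\La.\]
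\end{cor}

\begin{proof}
Put $\sigma(1_v)=T_v$. Then $\Hil_n=\bigoplus_{\la\in\La^n}T_{\mathbf{s}(\la)}\Hil$, and the row $(T_\la)_{\la\in\La^n}$ is a contraction from $\Hil_n$ to $\Hil$. So $T(1_\la)=T_\la$ defines a representation of $\be(\La)$, which satisfies the Popescu condition. Take its dilation from Theorem \ref{main}, and put $V_v=\pi(1_v)$ and $V_\la=V(1_\la)$. Minimality gives $\sum_vV_v=I$, so $Q_n=\sum_{\la\in\La^n}V_\la V_\la^*$ for all $n$, and $(V_\la)$ is a $\La$-contraction with $V_\la^*V_\la=V_{\mathbf{s}(\la)}$. By Theorem \ref{equiv},
\[ V_\mu^*V_\nu=V_\mu^*Q_{d(\mu)}Q_{d(\nu)}V_\nu=\sum_{\la\in\La^{d(\mu)\vee d(\nu)}}V_\mu^*V_\la V_\la^*V_\nu.\]
By unique factorisation, $V_\mu^*V_\la$ equals $V_\alpha$ if $\la=\mu\alpha$ and vanishes if there is no such $\alpha$. The same applies to $V_\nu^*V_\la$, and the formula follows.
\end{proof}

We finish by checking that normal ordering was a real restriction.

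\begin{exa}
Let $\La$ be the rank-$2$ graph with one vertex, edges $a_j$ of degree $e_1$ and $b_j$ of degree $e_2$ ($j\in\mathbb{N}$), and relations $a_ib_j=b_ia_j$. Its Fock module is $\ell^2(\La)$, with $L_\la1_\mu=1_{\la\mu}$. For fixed $\la,\mu\in\La$ the number $\langle1_{b_j},L_\la L_\mu^*1_{a_j}\rangle$ vanishes unless $\mu=a_j$. Hence $\langle1_{b_j},Y1_{a_j}\rangle\to0$ as $j\to\infty$, for every $Y$ in the closed span of the operators $L_\la L_\mu^*$. On the other hand $L_{a_1}^*L_{b_1}1_{a_j}=1_{b_j}$ for all $j$. So $\be(\La)$ does not have the normal ordering property. Theorem \ref{main} nevertheless applies, for instance to every $\La$-contraction with $\sum_j(T_{a_j}T_{a_j}^*+T_{b_j}T_{b_j}^*)\leq I$.
\end{exa}

\end{document}
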